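# Higher-order Languages Are in NP up to Order Five

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the membership problem for a fixed higher-order grammar, without the safety restriction. Safe languages of every order belong to NP, whereas Uezato has recently constructed an EXPTIME-complete unsafe word language of order 6. We prove that every word language of order at most 5, and every tree language of order at most 4, belongs to NP. Both orders are optimal unless NP = EXPTIME. The proof cuts a derivation, however long, into polynomially many pieces whose behaviours have bounded depth. A Kruskal-type finite basis theorem for trees with data then shows that these behaviours can be checked in polynomial time.

## 1 Introduction

In a higher-order grammar, non-terminals may take functions as arguments. The word languages of orders 0, 1 and 2 are the regular, context-free and indexed languages, and the higher orders form an infinite hierarchy [5]. Derivations at higher orders can perform enormous computations that leave almost no trace in the output. Asada and Kobayashi [2] proposed to study such derivations through well-quasi-orders on λ-terms, with a pumping lemma as the goal. We bring ideas of this kind to another basic question: how hard is it to recognize a higher-order language?

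Every *safe* language is context-sensitive and belongs to NP [10], and some order-2 languages are NP-complete [13]. Engelfriet, Inaba and Maneth [7] asked whether the bounds for safe languages extend to unsafe ones. Unsafe word languages of order 3 are context-sensitive [1, 11]. On the other hand, Uezato [16] constructed, for every $m\ge1$, an $m$-EXPTIME-complete word language of order $m+5$ and an $m$-EXPTIME-complete tree language of order $m+4$. These results leave open the order at which the NP bound fails.

We show that it holds at every order below Uezato's examples: **all word languages of order 5 and all tree languages of order 4 are in NP**. Thus, unless NP = EXPTIME, recognition leaves NP exactly at word order 6. We do not decide whether order-5 word languages are context-sensitive, but our theorem shows that a negative answer would separate NL from NP. No conjecture from [2] is assumed.

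Section 2 gives the definitions and states the result. Section 3 selects a canonical run for each generated tree, and Section 4 marks polynomially many moments of that run. Section 5 bounds the depth of the arguments that contain no mark. Section 6 proves the main theorem from a finite basis theorem, which is proved in Section 7. Sections 8 and 9 discuss earlier work and open questions.

## 2 Preliminaries

### 2.1 Terms and Higher-order Grammars

A *type* has the form $\kappa_1\to\cdots\to\kappa_m\to\mathsf o$. Its order is $0$ if $m=0$, and otherwise one more than the largest order of a $\kappa_i$.

**Definition 1 (grammar).** A *grammar* $\mathcal G$ has a ranked alphabet of terminals, finitely many typed non-terminals including a start symbol $S:\mathsf o$, and finitely many rules $X\,x_1\cdots x_m\to s$, where $s$ is an applicative term of type $\mathsf o$. Its order is the largest order of a non-terminal. The language $\mathcal L(\mathcal G)$ consists of the finite trees obtained from $S$ by nondeterministic call-by-name rewriting. If all terminals except an end marker are unary, we read these trees as words.

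We need a slightly larger syntax, in which arguments are sets and parameters have lower bounds.

**Definition 2 (terms).** A *term* is a well-typed expression
$$\lambda x_1^{A_1}\cdots x_m^{A_m}.\;h\,B_1\cdots B_k$$
whose body has type $\mathsf o$. The *head* $h$ is a variable, a terminal, a non-terminal or a term. Each *bag* $B_j$ is a set of terms. Each *guard* $A_i$ is a set of closed terms of the type of $x_i$. The *depth* of a term is the height of its syntax tree, including heads and bags but ignoring guards.

Sets are finite, except in Section 7.2. We regard rules as η-long terms with singleton bags and empty guards.

Interpret $\mathsf o$ as the lattice of sets of trees, and function types as lattices of monotone functions. A set of terms denotes the join of its members, and terminals act pointwise. A term applied to $d_1,\dots,d_m$ returns the value of its body if $[\![A_i]\!]\le d_i$ for all $i$, and returns $\emptyset$ otherwise. Non-terminals denote the least solution of the rules. The usual logical relation argument gives $[\![S]\!]\subseteq\mathcal L(\mathcal G)$.

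Take a variable $y_X$ for each non-terminal $X$. Let $(F_X(\bar y))_X$ be the least solution of the rules together with the inequalities $y_X\le X$. Then
$$y_Y\le[\![Y]\!]\text{ for all }Y\quad\Longrightarrow\quad F_X(\bar y)=[\![X]\!].\tag{1}$$

### 2.2 The Main Theorem

**Theorem 3.** For every tree grammar $\mathcal G$ of order at most 4, the language $\mathcal L(\mathcal G)$ belongs to NP.

**Corollary 4.**

1. Every word language of order at most 5 belongs to NP.
2. Suppose that NP ≠ EXPTIME. Then all order-$k$ word languages are in NP if and only if $k\le5$, and all order-$k$ tree languages are in NP if and only if $k\le4$.
3. If some order-5 word language is not context-sensitive, then NL ≠ NP.

*Proof.* By [1, Theorem 4], the nonempty words of an order-$(k+1)$ language are the frontiers of an order-$k$ language of trees with only binary and nullary symbols. For (1), given $w$, guess such a tree with $2|w|-1$ nodes and apply Theorem 3. Statement (2) follows from (1), Theorem 3 and Uezato's languages for $m=1$. Statement (3) holds because every language in NL is context-sensitive. ∎

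We outline the proof of Theorem 3. Given a tree of size $n$, we take a minimal run of an abstract machine that generates it, and mark $O(n^2)$ moments of the run. Minimality implies that every argument is used polynomially many times, and that higher-order arguments without marks have normal forms of bounded depth. We then cut the derivation at the marks. A piece between two cuts may be very long, but its behaviour is described by a *pattern* of bounded depth and polynomial size. The valid patterns are closed under deleting subterms and identifying data, and every set with these closure properties has a finite description. The certificate lists the patterns and shows how they fit together.

From now on $\mathcal G$ is a fixed grammar of order at most 4. We only use types that occur inside the types of its symbols. Let $r\ge1$ bound the number of arguments of these types, and put $b=6r+6$. "Bounded" means bounded in terms of $\mathcal G$.

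## 3 Minimal Runs

### 3.1 A Machine with Shortcuts

A term of order $d$ is *small* if it is closed, all its heads are variables, its guards consist of small terms, and its depth is at most $bd$. There are finitely many small terms, and none has type $\mathsf o$.

A *closure* is a pair $(B,\rho)$ of a bag and an environment mapping its free variables to closures. Closures will have order at most 3. The *annotation* of a closure is defined by
$$\operatorname{ann}(B,\rho)=\{U\text{ small}\mid[\![U]\!]\le[\![B]\!]\rho^\circ\},\qquad\rho^\circ(x)=[\![\operatorname{ann}(\rho(x))]\!].$$
It depends monotonically on the annotations in $\rho$.

A configuration is a pair $(h\,B_1\cdots B_k,\rho)$. The machine starts at the body of a rule for $S$. At each configuration it *creates* the closures $c_j=(B_j,\rho)$ and proceeds according to $h$.

- If $h$ is a non-terminal, it chooses a rule for $h$.
- If $h$ is a variable, it either *enters* $\rho(h)$ by choosing a member of its bag, or takes a *shortcut* by choosing a member of $\operatorname{ann}(\rho(h))$.
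- If $h$ is a terminal, it outputs $h$ and splits into $k$ branches. The $j$-th branch enters $c_j$.

In the first two cases, the chosen term $\lambda\bar x^{\bar A}.s$ must satisfy $A_j\subseteq\operatorname{ann}(c_j)$ for all $j$. The machine continues with $s$, in the environment of the chosen term extended by $x_j\mapsto c_j$. Without shortcuts this is the Krivine machine, so it generates every tree of $\mathcal L(\mathcal G)$.

A run is a finite tree, whose nodes we call *moments*. We write $u<v$, or say that $v$ is *later*, if $u$ is a proper ancestor of $v$. Each moment is a *rule moment*, a *shortcut moment* or an *entry*, according to how it was reached. Its *parameters* are the closures bound on reaching it. The order of an entry is the order of the closure entered, and its *creator* is the moment that created that closure. If the head at $v$ is not a terminal, $v^+$ denotes the next moment.

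A run is determined by its list of choices in preorder. Order the choices linearly, with shortcuts before entries. Fix $t\in\mathcal L(\mathcal G)$ with $n$ nodes. **We take a shortest run generating $t$, and among these the lexicographically least.** Cutting it after each terminal moment divides it into $n$ paths, called *segments*.

An *exit* is an entry of order at most 1 whose parameters are never entered. In particular, every entry of order 0 is an exit.

**Lemma 5.**

1. If $u$ is an exit with creator $v$, then no moment later than $u$ enters a closure created in the interval $[v,u)$.
2. Let $u<w$ be exits in one segment and $u'<w'$ exits in another. Suppose that $u,u'$ enter the same closure, and that $w,w'$ enter the same closure, created before both $u$ and $u'$. Then the choices leading to the moments of $[u,w)$ equal those leading to the moments of $[u',w')$.

*Proof.* The environment of the closure entered at $u$ contains only closures created before $v$. The parameters of $u$ are never entered. This proves (1).

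In (2), either list of choices can replace the other, with all remaining choices unchanged. Only the parameters of exits may change. These are never entered, and their annotations are empty because they have type $\mathsf o$. If the lists were different, one of the two replacements would give a smaller run. ∎

### 3.2 The Linear Term of a Run

The *instance* of a moment $u$ is the term
$$I(u)=\lambda x_1^{\operatorname{ann}(c_1)}\cdots x_m^{\operatorname{ann}(c_m)}.\;h'\,B_1\cdots B_k,$$
defined as follows. The $c_i$ are the parameters of $u$. If $c'_j$ is the $j$-th closure created at $u$, then
$$B_j=\operatorname{ann}(c'_j)\cup\{I(w)\mid w\text{ enters }c'_j\}.$$
The head $h'$ is $I(u^+)$ if $u$ is followed by a rule or shortcut moment. Otherwise it is the head at $u$. We label both the abstraction and its body with $u$. Members of annotations are unlabelled.

A variable occurrence labelled $v$ is *matched* to the entry $v^+$. We reduce instances *linearly*. To contract a redex, replace each occurrence of a bound variable by the bag member to which it is matched, and drop the annotations in these bags. If each occurrence is regarded as a separate variable, this is ordinary β-reduction of a linear λ-term. It is confluent and terminating, it copies no labelled node, and it erases no free occurrence.

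In every redex each guard is contained in the corresponding bag. Hence **linear reduction can only decrease the denotation**.

**Lemma 6.** If $u$ enters $(B,\rho)$ and $\eta\ge\rho^\circ$, then $[\![I(u)]\!]\eta\le[\![B]\!]\eta$. Moreover, let $u$ be a rule moment for $X$. Replace in $I(u)$ the instances of some other rule moments by the corresponding variables $y_Y$. The resulting term denotes at most $F_X(\bar y)$.

*Proof.* By induction on instances, an instance denotes at most the term chosen at its moment. Its guards imply those of the chosen term, and they preserve the assumption $\eta\ge\rho^\circ$ when the environment is extended. Under that assumption, a shortcut denotes at most the variable it replaces, and an annotation denotes at most its bag. For the second statement, interpret each non-terminal $Y$ by $F_Y(\bar y)$, which lies above both $y_Y$ and $[\![Y]\!]$. ∎

Let $C(u)$ be the closed term obtained from $I(u)$ by replacing each free occurrence, labelled $v$, with $C(v^+)$. We also write $C(u)$ for its set of moments.

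The machine simulates head reduction of the instance of the root. At a moment $v$ whose head is not a terminal, the current subterm is $C(v^+)$ applied to the terms $C(w)$, where $w$ ranges over the entries with creator $v$. At a terminal moment it is the terminal applied to these terms. By linearity,
$$\text{these sets }C(w)\text{ and }C(v^+)\text{ are pairwise disjoint.}\tag{2}$$

## 4 Marks and Walks

For $1\le d\le4$, define a tree $T_d$ on the set of moments. The parent of an entry of order less than $d$ is its creator. The parent of any other non-root moment is the preceding moment. Thus $T_4$ is the syntax tree of the instance of the root, and $T_d$ describes this term after all variables of order at least $d$ have been substituted. In these trees, a moment counts as its own ancestor and descendant.

**Lemma 7.** The creator of an entry is its $T_d$-ancestor for every $d$. Hence, for $d\le e$, every $T_e$-ancestor is a $T_d$-ancestor.

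*Proof.* We use induction along the run. Consider an entry $v^+$ of order at least $d$. The variable at $v$ was bound at a $T_4$-ancestor $u$ of $v$, which is a $T_d$-ancestor by induction. The moment $u$ is a rule moment, a shortcut moment, or an entry of order greater than $d$. Its $T_d$-parent is therefore the preceding moment, which is the creator of $v^+$. ∎

Let $M_0$ consist of the following moments, where they exist:

- **(a)** every terminal moment;
- **(b)** for each segment $\sigma$ and each earlier segment $\sigma'$, the first exit of $\sigma$ into a closure created before $\sigma'$;
- **(c)** for each pair of incomparable segments $\sigma,\sigma'$, the last exit of $\sigma$ into a closure into which $\sigma'$ also has an exit.

The exits in (b) and (c) enter closures created before their own segment.

For $d=1,2,3$, let $M_d$ be the closure of $M_{d-1}$ under lowest common ancestors in $T_d$. The elements of $M=M_3$ are the *marks*. Each closure operation at most doubles the size, so $|M|=O(n^2)$. By Lemma 7, every mark has a $T_d$-descendant in $M_d$ for each $d\le3$, and a $T_1$-descendant in $M_0$.

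**Definition 8 (idle and light entries).** An entry $u$ is *idle* if $C(u)$ contains no mark. It is *light* if its order $d$ is 2 or 3 and its subtree in $T_d$ contains no mark.

No entry $u$ of order 0 is idle, because $C(u)$ then reduces to a tree and so contains a terminal.

The *gadget* $g(u)$ is obtained from $I(u)$ by replacing each free occurrence matched to a light entry $w$ with $g(w)$, and normalizing. The remaining free occurrences are its *tokens*. If $u$ is light of order $d$, then:

- All moments used in forming $g(u)$ are unmarked.
- Its tokens have order less than $d$. Indeed, if a moment in the $T_d$-subtree of $u$ is followed by an entry of order at least $d$, that entry is light by Lemma 7. The claim follows by induction on the construction of $g(u)$.
- If it has no token, then $u$ is idle.

To locate the branches of normal forms in the run, we use the following notion.

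**Definition 9 (walk).** A *walk* is a sequence of moments in which each moment $w$ is related to the preceding moment $v$ in one of two ways.

- *Jump:* $w$ is an entry with creator $v$.
- *Step:* $w=v^+$, and $w$ is a rule moment, a shortcut moment, a light entry, or an entry whose creator occurs earlier in the walk.

Suppose that we take an instance, substitute gadgets of light entries for some occurrences matched to them, and reduce. Head reduction follows the run, since contracting the head redex at $v$ exposes $v^+$. Any term substituted by such a contraction comes from a bag passed earlier. When the head is a variable that has been left in place, a branch of the result continues into a member of one of its bags.

Consequently, *the labelled part of each branch of the result determines a walk*. The walk includes the moments that were contracted away, also those inside the gadgets. Its jumps are exactly the passages into bags.

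**Lemma 10 (nesting).** Consider a walk without marks such that no idle entry is later than its first moment. For each $d\in\{1,2,3\}$, the walk has at most one jump from a moment $v$ for which $v^+$ is a non-light entry of order $d$.

*Proof.* We first show that the $T_d$-subtree of such a $v^+$ contains a mark. For $d\ge2$ this is the definition. For $d=1$, recursively substitute instances for the free occurrences of positive order in $I(v^+)$. All moments of the resulting term lie in the $T_1$-subtree. If they are unmarked, the term has no terminals and only ground free variables, so its normal form is $\lambda\bar x.x$ for a single ground occurrence $x$. The jump enters a parameter of $v^+$, so $x$ is that parameter and the term is closed. Then $v^+$ is idle, contrary to the hypothesis.

Call a moment $w$ of the walk *anchored* if the first moment of the walk is a $T_d$-ancestor of $w$, and each $T_d$-ancestor of $w$ between them

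- belongs to the walk, or
- lies strictly between the ends of a jump whose target has order at least $d$ and is itself a $T_d$-ancestor of $w$.

Call $w$ *buried* if it lies in the $T_e$-subtree of a light entry of some order $e<d$.

Every moment of the walk is anchored or buried, by induction along the walk. A light entry of order less than $d$ is buried. Every other moment after the first either has its $T_d$-parent on the walk, or is the target of a jump and has order at least $d$. By Lemma 7, it inherits the property from that parent or from the source of the jump.

Suppose now that $v<w$ are two moments as in the statement. They are not buried, since the $T_d$-subtrees of $v^+$ and $w^+$ contain marks. So they are anchored.

The jump from $v$ has a target of order less than $d$, and $v^+$ lies strictly between its ends. Hence $v^+$ is not a $T_d$-ancestor of $w$. Choose elements of $M_d$ below $v^+$ and below $w^+$. Their lowest common ancestor in $T_d$ is then the lowest common ancestor $z$ of $v$ and $w$, so $z$ is a mark.

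Thus $z$ is not on the walk, and it lies strictly between the ends of a unique jump. By anchoring, the target of that jump is a common $T_d$-ancestor of $v$ and $w$. It is lower than $z$, a contradiction. ∎

## 5 Gadgets Have Bounded Depth

The next lemma is where the bound on the order is essential. Call a node of a normal form *inner* if one of its bags has a labelled member.

**Lemma 11.** Let $u$ be a light or idle entry of order 2 or 3, and suppose that no later entry is idle. Then each branch of $g(u)$ has at most $b$ labelled nodes. If $u$ has order 2, only the root can be inner.

*Proof.* All moments involved are unmarked, so Lemma 10 applies. If $u$ has order 2, all variables of $g(u)$ have order at most 1. A branch therefore has at most one inner node.

Let $u$ have order 3. All variables of $g(u)$ have order at most 2, and those other than tokens and parameters of $u$ are ground. Call a light entry into a parameter of $u$ a *box*. Boxes have order 2. By Lemma 10, a branch of $g(u)$ has at most two inner nodes that are not matched to boxes. It remains to count the boxes.

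Substitute $g(p)$ for the occurrence matched to $p$, for every box $p$, and normalize. Call the result $g^*$. By (2), no moment is used twice. By Lemma 10, a branch of $g^*$ has at most one inner node with a head of order 1, and at most one with a head of order 2. Its walk therefore consists of at most three jump-free *stretches*. The boxes on a branch of $g(u)$ all lie on one such walk. We show that a stretch contains at most $2r+1$ boxes, which gives the bound $3(2r+1)+3=b$.

Fix a stretch, and let $z$ be its last moment, which is a node of $g^*$. Discard the box, if any, of which $z$ is a token. Let $p$ be any other box in the stretch.

The root of $g(p)$ lies in the stretch. It is not a token, so its head is a parameter of $p$. As $p$ is not idle, $g(p)$ has a token $\tau_p$. By the order-2 case, $\tau_p$ is a child of the root and is not inner. It survives as a node of $g^*$ strictly below $z$.

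Let $W_p$ be the walk to $\tau_p$ in $g^*$, and let its last jump go from $z_p$ to $a_p$. Then $z_p$ is either $z$ or a child of $z$ in $g^*$. After $a_p$, the walk has a ground entry $e_p$ into a closure created at the root of $g(p)$, from which it proceeds to $\tau_p$. So
$$\text{creator of }e_p<z\le z_p<a_p<e_p\le\tau_p .$$
The entry $a_p$ has order at most 1. Its parameters are not entered before $e_p$, since the stretch starting at $a_p$ would stop at such an occurrence. They are not entered afterwards, by Lemma 5(1). Thus $a_p$ is an exit. We establish four facts.

*(i) $a_p$ lies in a later segment than $z_p$.* Suppose not. By Lemma 5(1), the interval $(z_p,a_p]$ has no exit into a closure created in an earlier segment. The interval $[a_p,e_p]$ belongs to $W_p$. Hence $(z_p,e_p]$ contains no element of $M_0$. By Lemma 5(1) again, neither $e_p$ nor any later moment has a $T_1$-ancestor strictly between $e_p$ and its creator. So $z_p^+$ has no $T_1$-descendant in $M_0$. But the first paragraph of the proof of Lemma 10 provides a mark, and hence an element of $M_0$, below $z_p^+$ in $T_1$.

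*(ii) $z_p$ lies in the segment of $z$.* Otherwise let $\sigma'$ and $\sigma$ be the segments of $z_p$ and $a_p$. Then $e_p$ is an exit of $\sigma$ into a closure created before $\sigma'$. By Lemma 5(1), the first such exit comes after $a_p$. It is therefore a mark of kind (b) on $W_p$, which is impossible.

*(iii) At most one moment other than $z$ occurs as a $z_p$.* Suppose that $z<z_p<z_q$. These moments lie in one segment, by (ii). The stretch ending at $z_q$ begins after $z_p$, with an entry into a closure created at $z$.

If the head of $z$ has order 1, this entry is ground. If the head of $z$ has order 2, the head of $z_p$ has order 1 and is bound to a closure created before $u$. From there, the machine can reach a closure created at $z$ only by first entering a ground closure created at $z_p$.

In both cases, the segment contains an exit after $z_p$ whose creator is at or before $z_p$. By (i), this exit precedes $a_p$. That contradicts Lemma 5(1).

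*(iv) If $p\ne q$, then $a_p$ and $a_q$ enter different closures.* The two moments are distinct, since their stretches end at distinct tokens. Suppose that they enter the same closure. By Lemma 5(1), their segments $\sigma_p,\sigma_q$ are incomparable. Let $m$ be the mark of kind (c) for $(\sigma_p,\sigma_q)$, and let $m'$ be the exit of $\sigma_q$ into the same closure as $m$.

We have $m\ge a_p$ and $m\notin W_p$, so $m>\tau_p$. The closure entered by $m$ was created before both segments, and hence before $z_p=z_q$ by Lemma 5(1). The same lemma gives $m'>a_q$. By Lemma 5(2), the choices in $[a_p,m)$ equal those in $[a_q,m')$.

The machine therefore passes through the same subterms in both intervals, and enters the same closures among those created up to $z_p$. Both $\tau_p$ and $\tau_q$ have heads of order at most 1 bound to closures created before $u$. Every such head is left in place in $g^*$, so the two stretches stop at corresponding moments. It follows that $\tau_q$, like $\tau_p$, is reached from the closure entered at $e_p$ without passing through a parameter of $p$. Thus $\tau_q\in C(p)\cap C(q)$, contradicting (2).

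By (iii), the $a_p$ enter closures created at no more than two moments. There are at most $2r$ such closures. By (iv), at most $2r$ boxes remain after the discarded one. ∎

**Lemma 12.** The run has no idle entry. Consequently, each closure is entered at most $|M|$ times, and the gadget of each light entry has depth at most $2b$.

*Proof.* Suppose that $u$ is idle, and choose it so that no later entry is idle. A free occurrence in $I(u)$ would be matched to a later idle entry, so $I(u)$ is closed. It contains no terminal. Let $U$ be its normal form, and let $d\ge1$ be its order.

If $d=1$, then $U$ is a projection. Otherwise Lemma 11 bounds the labelled part of each branch by $b$, and the annotations in its bags have order at most $d-2$. In either case $U$ is small. By Lemma 6, $U$ belongs to the annotation of the closure entered at $u$.

Take the shortcut to $U$ in place of this entry. The machine can replay the rest of the run, omitting the moments contracted in passing from $I(u)$ to $U$. The bags of $U$ contain the old annotations, so the closures they create have annotations at least as large as before. By monotonicity this holds for all subsequent closures. Hence all guards remain satisfied and all shortcuts remain available. The new run is no longer than the old one, and at the first difference it takes a shortcut instead of an entry. This contradicts minimality.

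The entries $w$ into one closure now have disjoint sets $C(w)$, each containing a mark. This gives the second assertion. The last follows from Lemma 11, since annotations in the bags of a gadget have order at most 1. ∎

## 6 Proof of the Main Theorem

### 6.1 Patterns

We now allow typed *constants* as heads.

**Definition 13 (pattern).** A *pattern* is a term without non-terminals, whose free variables are among the $y_X$, and in which each constant occurs exactly once inside guards. A constant may occur any number of times outside guards. The members of a guard have only variables and constants as heads, and their own guards consist of small terms.

A pattern is an *$\ell$-pattern* if it and all members of its guards have depth at most $\ell$. It is *valid for $X$* if it denotes at most $F_X(\bar y)$ for all values of $\bar y$ and all values of the constants.

Section 7 proves the following.

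**Proposition 14.** For fixed $\ell$ and $X$, the set of $\ell$-patterns valid for $X$ is decidable in polynomial time.

We extract patterns from the run. A rule moment is *principal* if it has no light $T_4$-ancestor. The principal moments form a tree under the ancestor relation of $T_4$. Each moment *belongs* to its nearest principal $T_4$-ancestor.

Take the root and all principal moments to which a mark belongs, and close this set under lowest common ancestors. Call its members *critical*. The *pieces* are the individual critical moments and the connected components of the remaining principal moments. A non-critical piece has at most one child outside itself, and no mark belongs to it.

There are polynomially many pieces. Indeed, there are $O(n^2)$ critical moments. Each has polynomially many children, because rules and shortcuts have bounded depth and each closure is entered at most $|M|$ times.

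Let $P$ be a piece whose top moment $u_P$ is a rule moment for $X$. Obtain $I_P$ from $I(u_P)$ by replacing the instance of each child outside $P$ with the appropriate variable $y_Y$. By Lemma 6, $[\![I_P]\!]\le F_X(\bar y)$.

We turn $I_P$ into a pattern by a top-down procedure $\operatorname{pat}$. On a term $N$ whose abstraction is labelled $u$, it acts as follows.

- *If $u$ is not light.* For each light entry $w$ into a parameter of $u$, replace the tokens of $g(w)$ by fresh, distinct constants. Add the resulting term to the guard of that parameter, and substitute it for the occurrence matched to $w$. Then contract head redexes until the head is a variable, a constant or a terminal. Apply $\operatorname{pat}$ to the labelled members of its bags.
- *If $u$ is light.* All free occurrences matched to light entries have already been replaced, either by a contraction or by the first clause. So $N$ reduces to $g(u)$ with each token replaced by a variable, a constant, or a term labelled with the matching non-light entry. Perform this reduction and apply $\operatorname{pat}$ to these last terms, leaving them in head position.

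**Lemma 15.** For a bounded $\ell$, the term $\operatorname{pat}(I_P)$ is an $\ell$-pattern of polynomial size that is valid for $X$.

*Proof.* Enlarging a guard, replacing a variable by a member of its guard, and linear reduction can only decrease the denotation. This proves validity. All bags and guards have $O(n^2)$ members, and guard members have bounded depth. It remains to bound the depth of the pattern.

Suppose that $P$ is not critical. A branch determines a walk without marks. Consider its inner nodes produced by the first clause. At most one has a head $y_Y$. The others have heads matched to non-light entries, so Lemma 10 allows at most three. Each use of the second clause directly follows one of these nodes and adds at most $2b$ to the depth. A branch ends in a leaf or a small term, so the depth is bounded.

Suppose that $P$ is critical. Outside light entries, $I_P$ consists of one rule instance with its shortcuts, and has bounded depth. The first clause substitutes gadgets only for parameters of $u_P$ and of non-light order-3 arguments of the $y_Y$. Make these substitutions first, and normalize the maximal light subterms. By Lemma 12, the resulting term has bounded depth. The rest of the procedure only reduces it.

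If we forget labels and names of constants, and identify equal members of sets, there are finitely many such terms. A branch of a reduct is produced by a nondeterministic head-reduction computation in one of them, which descends into a bag whenever the head cannot be reduced. These computations are finitely branching and terminate, by strong normalization of the simply typed λ-calculus with choice. König's lemma bounds their length, and hence the depth. ∎

### 6.2 Certificates

A *step function* $(\Delta_1,\dots,\Delta_m\Rightarrow\pi)$ consists of a tree $\pi$ and finite sets $\Delta_i$ of descriptions. It maps $\bar d$ to $\{\pi\}$ if $[\![\Delta_i]\!]\le d_i$ for all $i$, and to $\emptyset$ otherwise. A *description* is a step function, or a closed term in which step functions may occur as heads.

Let $\Gamma$ assign sets of descriptions to variables. Define $\Gamma\vdash\delta\preceq N$ by three rules, in which $s$ and $s_j$ are step functions.

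1. $\Gamma\vdash s\preceq h$ if $h=s$; or if $h$ is a variable with $s\in\Gamma(h)$; or if $h$ is a terminal and $s=(\{\Rightarrow\pi_1\},\dots,\{\Rightarrow\pi_k\}\Rightarrow h\,\pi_1\cdots\pi_k)$.
2. $\Gamma\vdash(\bar\Delta\Rightarrow\pi)\preceq\lambda\bar x^{\bar A}.h\,\bar B$ if $A_i\subseteq\Delta_i$ for all $i$ and, under $\Gamma,\bar x:\bar\Delta$, there is $(\bar\Delta'\Rightarrow\pi)\preceq h$ such that every $\delta\in\Delta'_j$ satisfies $\delta\preceq N$ for some $N\in B_j$.
3. $\Gamma\vdash N[s_1,\dots,s_k]\preceq N[h_1,\dots,h_k]$ if $\Gamma\vdash s_j\preceq h_j$ for all $j$. Here $N$ is a closed term with $k\ge0$ holes in head positions, filled without capture.

By induction, these rules imply $[\![\delta]\!]\le[\![N]\!]\eta$ whenever $\eta(x)\ge[\![\Gamma(x)]\!]$ for all $x$.

A *certificate* for $t$ is a list of pairs $(s,X)$ ending with $((\Rightarrow t),S)$. Each pair comes with

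- an $\ell$-pattern $N$ valid for $X$,
- a substitution $\theta$ of step functions for its constants, and
- a derivation of $\Gamma\vdash s\preceq N\theta$, where $\Gamma(y_Y)$ is the set of step functions paired with $Y$ earlier in the list.

*Proof of Theorem 3.* Certificates can be checked in polynomial time, by Proposition 14. By induction on the list and (1), every pair satisfies $[\![s]\!]\le[\![X]\!]$. So a tree that has a certificate belongs to $\mathcal L(\mathcal G)$.

Conversely, let $t\in\mathcal L(\mathcal G)$, and take the run fixed above. Define a description $\delta(u)$ for each moment $u$.

- If $u$ is not light, put $\delta(u)=(\bar\Delta\Rightarrow\pi)$. Here $\pi$ is the subtree generated from $u$. For the $i$-th parameter $c_i$ of $u$, we take $\Delta_i=\operatorname{ann}(c_i)\cup\{\delta(w)\mid w\text{ enters }c_i\}$.
- If $u$ is light, $\delta(u)$ is $g(u)$ with each token $v$ replaced by the step function $\delta(v^+)$.

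Every recursive call lowers the order. By Lemma 12, the descriptions have bounded nesting depth and polynomial size.

List the pieces bottom-up. For a piece $P$ with non-terminal $X$, use the pair $(\delta(u_P),X)$ and the pattern $\operatorname{pat}(I_P)$. Let $\theta$ replace a constant introduced for a token $v$ by $\delta(v^+)$. We check by induction that $\delta(u)\preceq\operatorname{pat}(N)\theta$ at each call of the procedure on a term $N$ labelled $u$.

If $u$ is light, rule 3 applies directly. Otherwise use rule 2. Under $\theta$, each gadget added to a guard becomes the description of its entry, so the guard is contained in $\Delta_i$. Head reduction stops at a moment $v$ in the segment of $u$, which generates the same subtree. A terminal head is handled by rule 1. For any other head, $\delta(v^+)$ is a step function available by rule 1: it comes from an enclosing parameter, from $\theta$, or from an earlier piece. Its premises are annotations, which occur literally in the bags at $v$, and descriptions of the entries with creator $v$. The former are handled by rule 3 with no holes, and the latter by induction.

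There are polynomially many pieces, each with a pattern and a derivation of polynomial size. The last pair is $((\Rightarrow t),S)$. ∎

## 7 A Finite Basis Theorem for Data Trees

### 7.1 The Theorem

Fix a countably infinite set of *atoms*, a finite set of labels with arities, and a height bound. A *data tree* is a finite unordered tree within that bound, whose nodes carry a label and a tuple of atoms of the label's arity.

Write $s\sqsubseteq s'$ if the roots carry the same label and atoms, and each child of $s$ is $\sqsubseteq$ some child of $s'$. Write $s\le s'$ if $s\sqsubseteq f(s')$ for some map $f$ on atoms, not necessarily injective. So passing downward may delete subtrees, repeat subtrees and identify atoms.

A *scheme* $R$ over a finite set $Z$ of variables consists of a finite set $V$ of new *local variables*, a label with a tuple from $Z\cup V$, and finitely many child schemes over $Z\cup V$. A tree *matches* $R$ under an assignment $\alpha$ of atoms to $Z$ if $\alpha$ extends to $V$ so that the roots agree and each child of the tree matches some child scheme. A scheme is *closed* if $Z=\emptyset$. Matching a fixed closed scheme can be tested in polynomial time.

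**Theorem 16.** For every downward closed set $\mathcal V$ of data trees, there are finitely many closed schemes such that $\mathcal V$ consists of the trees matching one of them. In particular, $\mathcal V$ is decidable in polynomial time.

*Proof.* The *rank* of a scheme is the pair consisting of the multiset of its children's ranks and the number $|V|$. Compare ranks lexicographically, with the multiset order on the first component. By induction on the height bound, this order is well founded.

Let $R^{(j)}$ be the tree obtained by recursively taking $j$ copies of each child scheme, with local variables renamed apart. If $R$ is closed, we may regard these variables as distinct atoms. Every tree matching $R$ is then $\le R^{(j)}$ for all sufficiently large $j$.

Say that $s$ contains a *fresh copy* of $R^{(j)}$ under $\alpha$ if $\beta(R^{(j)})\sqsubseteq s$ for an extension $\beta$ of $\alpha$ that sends the new variables to distinct atoms outside $\alpha(Z)$.

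*Claim.* Given $R$ over $Z$ and $j$, there are finitely many schemes over $Z$, of smaller rank and no greater height, with the following property. Every tree that matches $R$ under $\alpha$, but contains no fresh copy of $R^{(j)}$, matches one of them under $\alpha$.

We prove the claim by induction on height. Let $s$ be such a tree, and extend $\alpha$ to $V$ according to the match. Suppose first that a variable of $V$ has the same value as another variable of $Z\cup V$. Identifying them gives one of finitely many schemes, with the same child ranks and fewer local variables.

Otherwise, try to place the $j$ copies of each child scheme, one at a time, as fresh copies in children of $s$. Keep track of the set $Z'\supseteq Z\cup V$ of variables assigned so far. Some attempt must fail, say for the child scheme $R_i$. Regard $R_i$ as a scheme over $Z'$. By induction, every child of $s$ that matches $R_i$ matches one of finitely many smaller schemes over $Z'$.

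Replace $R_i$ by these schemes, and make $Z'\setminus Z$ the set of local variables of the root. The new scheme has smaller rank, and $s$ matches it. It depends only on which attempt failed, so there are finitely many possibilities. This proves the claim.

We now show by induction on rank that, for each closed $R$, the members of $\mathcal V$ matching $R$ are covered by finitely many schemes all of whose matches lie in $\mathcal V$. If every $R^{(j)}$ is in $\mathcal V$, take $R$ itself. Otherwise choose $R^{(j)}\notin\mathcal V$. By downward closure, no member of $\mathcal V$ contains a fresh copy of it. Apply the claim and the induction hypothesis.

Finally, finitely many closed schemes cover all data trees within the height bound. ∎

### 7.2 Proof of Proposition 14

We encode patterns as data trees so that validity becomes downward closed.

The *shape* of a list of guards is obtained by forgetting the names of its constants, keeping their types, and recursively identifying equal members of sets. For fixed $\ell$ there are finitely many shapes.

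For a shape $K$ and an atom $a$, define a list $G(K,a)$ of infinite guards as follows. Repeat each member of each guard and each bag of $K$ once for every atom. If a node $\nu$ of $K$ has a constant head, its copy reached through the atoms $b_1,\dots,b_k$ receives the constant $c_{K,\nu}(a,b_1,\dots,b_k)$.

Given a pattern $N$, name all its nodes, including those in guards, by distinct atoms. Its code $\widehat N$ is its syntax tree without the guards. Each node carries

- its name, its type and its position in its parent;
- its head, with bound variables written as de Bruijn indices;
- the shape of its guards.

A constant is written $c_{K,\nu}(a,\bar b)$. Here $a$ names the node in whose guards it occurs, $K$ is their shape, and $\nu$ and $\bar b$ record the path to that occurrence. A head that is a term is treated as an additional bag, interpreted by its join.

This uses finitely many labels and bounded height. Every well-formed data tree over these labels denotes a term, if we give a node with name $a$ and shape $K$ the guards $G(K,a)$. Let $\mathcal V$ be the set of well-formed trees that denote at most $F_X(\bar y)$ for all $\bar y$ and all interpretations of the constants.

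*The set $\mathcal V$ is downward closed.* Bags denote joins, so $s\sqsubseteq s'$ implies $[\![s]\!]\le[\![s']\!]$. Let $f$ be a map on atoms and $\iota$ an interpretation of the constants. Under $\iota\circ f$, each guard of $G(K,a)$ denotes at most the corresponding guard of $G(K,f(a))$ under $\iota$. Larger guards give smaller denotations. Hence $[\![f(s)]\!]\iota\le[\![s]\!](\iota\circ f)$.

*The pattern $N$ is valid if and only if $\widehat N\in\mathcal V$.* An interpretation of the constants $c_{K,\nu}(a,\bar b)$ restricts to one of the constants of $N$. The guards of $\widehat N$ then denote at least those of $N$, so $[\![\widehat N]\!]\le[\![N]\!]$. This proves one direction.

For the other, fix an interpretation of the constants of $N$. Map $G(K,a)$ onto the actual guards at the node named $a$, from the top down. Send the copy indexed by an atom to the actual member of that name and shape, if there is one. Otherwise send it to any member of that shape. Such a member exists by the definition of $K$, and every actual member is reached through its own name. Pull the interpretation back along these maps. Corresponding guards then have equal denotations, and so $[\![\widehat N]\!]=[\![N]\!]$.

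The code is computable in polynomial time, and Theorem 16 completes the proof. ∎

**Remark.** The schemes for $\mathcal V$ depend only on $\mathcal G$ and are built into the verifier. The proof shows that they exist, but does not give a procedure that computes them from $\mathcal G$. The verifier never needs to compute annotations or denotations.

## 8 Related Work

Inaba and Maneth [10] proved the NP bound for safe languages by removing unproductive computation from compositions of macro tree transducers; see also [7]. Kobayashi, Inaba and Tsukada [11] used intersection types to remove trivial arguments from unsafe order-2 tree grammars. Our shortcuts are a semantic version of that idea. At order 3 an unmarked argument can select arbitrarily many items from its own arguments, so it has no evident bound on its depth. Lemma 11 shows that a minimal run avoids this.

The closest result is Uezato's lower bound [16]. His grammars repeatedly rebuild a collection of names with a prescribed number of selections, and check in the output that no name has been lost. That construction guided our choice of the data order in Section 7. Our argument does not extend to order-5 tree grammars: a gadget of order 4 can pass on order-2 values that it has built, whereas the proof of Lemma 11 needs the values passed on to have order at most 1.

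Asada and Kobayashi [2, 3] compare λ-definable functions by relations derived from tree embedding and from counting symbols. Theorem 16 concerns a different order, on bounded-depth descriptions of behaviours. Its packing argument resembles the proof of the sunflower lemma [8], and orders that identify data appear in the work of Sam and Snowden on finite surjections [15]. Obtaining polynomial-time algorithms from non-constructive finite basis theorems is a method of Fellows and Langston [9].

Krivine machines were applied to recursion schemes by Salvati and Walukiewicz [14], and their connection with linear terms is due to Ehrhard and Regnier [6]. Marking a derivation order by order is reminiscent of Parys' flags and markers [12], although we use marks for a different purpose. The marks of kind (c) adapt an observation from the study of distance preservers [4]: consistently chosen shortest paths part at most once.

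## 9 Conclusion

Every order-5 word language and every order-4 tree language belongs to NP, whether or not it is safe. With Uezato's theorem, this determines exactly which levels of the hierarchy lie in NP, unless NP = EXPTIME. Our certificates have polynomial rather than linear size, so they do not settle the context-sensitivity of order-5 word languages. We also leave open whether the verifier can be computed from the grammar.
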